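\documentclass[11pt]{amsart}

\usepackage{amssymb,amsfonts}
\usepackage{geometry}
\usepackage[colorlinks,linktocpage]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{propB}{Proposition B}

\theoremstyle{remark}
\newtheorem{rems}[thm]{Remarks}

\newcommand{\step}{\mathrm{step}}
\newcommand{\dimH}{\dim_{\mathcal{H}}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\tp}{\tilde{p}}
\newcommand{\GH}{\overset{GH}\longrightarrow}

\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\title[Ricci curvature, nilpotency, and the length of roots]{Nonnegative Ricci curvature, nilpotency,\\ and the length of roots}
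\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider an open manifold $M$ with $\mathrm{Ric}\ge 0$, infinite fundamental group, and escape rate less than $1/2$. Pan proved that in every equivariant asymptotic cone of the universal cover, the orbit of the base point is a simply connected nilpotent Lie group, and that some cone contains an $\R$-orbit whose Hausdorff dimension is at least the nilpotency step of $\pi_1(M)$. We give a short proof of both statements. It rests on an elementary inequality that holds before any limit is taken: in a torsion-free nilpotent subgroup of finite index, the length of an element is bounded, up to uniform constants, by the length of any of its positive powers.
\end{abstract}

\maketitle

\tableofcontents

\parskip=5pt plus 1pt

\section{Introduction}

An isometric $\R$-action on a Ricci limit space can have an orbit of Hausdorff dimension greater than $1$. Pan and Wei \cite{PW} found such orbits by blowing down the universal covers of certain open (complete, non-compact) manifolds with $\mathrm{Ric}\ge 0$. They asked whether a non-abelian nilpotent fundamental group forces them to appear.

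We recall some background. If $M$ is complete with $\mathrm{Ric}\ge 0$ and $\Gamma=\pi_1(M,p)$ is finitely generated, then by Milnor \cite{Mil} and Gromov \cite{Gro}, $\Gamma$ has a torsion-free nilpotent subgroup of finite index. The nilpotency step of this subgroup depends only on $\Gamma$ and is denoted by $\step(\Gamma)$. Wei's examples \cite{Wei} show that it can exceed $1$. To study when this happens, Pan \cite{Pan_es0} introduced the escape rate $E(M,p)\in[0,1/2]$, whose definition is recalled in Section \ref{subsec_escape}. He showed that $\Gamma$ is virtually abelian if $E(M,p)$ is small \cite{Pan_esgap}, or if $E(M,p)\ne 1/2$ and the universal cover is conic at infinity \cite{Pan_cone}. He then answered the above question by the following theorem \cite[Theorem A]{Pan}.

\begin{thmA}[Pan]
Suppose that $(M,p)$ is an open manifold with $\mathrm{Ric}\ge 0$ and $E(M,p)\ne 1/2$, and that $\Gamma=\pi_1(M,p)$ is infinite. Let $\tM$ be its Riemannian universal cover.\\
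(1) In every equivariant asymptotic cone $(Y,y,G)$ of $(\tM,\Gamma)$, the orbit $Gy$ is in a natural way a connected and simply connected nilpotent Lie group, and $\step(Gy)\le\step(\Gamma)$.\\
(2) In some equivariant asymptotic cone $(Y,y,G)$ of $(\tM,\Gamma)$, the group $G$ has a closed subgroup $L\cong\R$ with $\dimH(Ly)\ge\step(\Gamma)$.
\end{thmA}

The purpose of this paper is to give a short proof of Theorem A.

\begin{rems}
(1) The topology on $Gy$ is the one induced from $Y$. The product is $(gy)\cdot(g'y)=gg'y$ for $g,g'$ in the identity component $G_0$. This is the same structure as in \cite{Pan}.\\
(2) We use no result of \cite{Pan}. Curvature enters only through three general theorems, which are used there as well: Milnor's growth bound, Gromov's precompactness theorem, and the theorem of Colding and Naber that the isometry group of a Ricci limit space is a Lie group.\\
(3) Navarro, Pan, and Zhu have applied the results of \cite{Pan} to manifolds with slow volume growth or sublinear diameter growth \cite{NPZ1,NPZ2,NPZ3}. We are not aware of an earlier proof of Theorem A other than the original one.
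\end{rems}

\noindent\textbf{Outline of the proof.} The main difficulty is to show that compact subgroups of the limit of a torsion-free nilpotent group fix the base point. In \cite{Pan} this is done by comparing all the asymptotic cones with each other. Convergence of paths in orbits, adapted bases, the slice theorem, and the large fiber lemma yield Gromov--Hausdorff gaps between cones of different types, and a critical rescaling argument exploits these gaps. Part (2) then takes a further rescaling argument for cyclic subgroups and a study of the supremum of the Hausdorff dimension over all cones.

We work in the discrete group instead. A \emph{length function} on a group is a nonnegative function with $|\id|=0$, $|g^{-1}|=|g|$, and $|gh|\le|g|+|h|$. We write $B(r)=\{g : |g|\le r\}$. For subsets of a group, $AA'$ and $A^q$ denote product sets.

\begin{propB}
Let $\N$ be a finitely generated torsion-free nilpotent group with a length function whose balls $B(r)$ are finite. Suppose that there are $q\in\Z_+$ and $R>0$ such that
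\begin{equation}\label{eq_factor}
B(2r)\subseteq B(r)^q\quad\text{for all } r\ge R.
\end{equation}
Then there is a constant $C$ such that
$$|g^m|\le C|g^n|+C$$
for all $g\in\N$ and all integers $0\le m\le n$.
\end{propB}

Theorem A is obtained in the following steps.\\
$E(M,p)\ne 1/2$;\\
$\Rightarrow$ the length $|g|=d(g\tp,\tp)$ satisfies \eqref{eq_factor} (Lemma \ref{lem_factor});\\
$\Rightarrow$ $d(hy,y)\le C\, d(h^ny,y)$ for every limit $h$ of elements of $\N$ (Proposition B);\\
$\Rightarrow$ compact subgroups of the limit of $\N$ fix $y$, which gives Theorem A(1).\\
For Theorem A(2), we take $\gamma$ in the last nontrivial term of the lower central series of $\N$, put $l=\step(\N)$, and blow down at scales where $|\gamma^n|/n^{1/l}$ is minimal so far, up to a constant. The resulting one-parameter subgroup $\sigma$ satisfies $d(\sigma(t)y,y)\ge ct^{1/l}$ on $[0,1]$, so its orbit has positive $l$-dimensional Hausdorff measure.

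Several ingredients come from earlier work. Lemma \ref{lem_factor} is a discrete form of Pan's midpoint argument \cite[Lemma 2.1]{Pan_cone} and is close to Sormani's halfway lemma \cite{Sor}. The passage to a subgroup of finite index, the identification of limits of powers through their roots, and the use of the classical bound $|\gamma^n|=O(n^{1/l})$ \cite{Bass} all appear in \cite{Pan}. In proving Proposition B, we choose bases of maximal determinant, as in Auerbach's lemma, and lift them to a free nilpotent group. Such lifting goes back to Rothschild and Stein \cite{RS}; see \cite{EGS} for a recent use in obtaining uniform constants. Comparing subsets of nilpotent groups with boxes in the Lie algebra is a standard device in the theory of approximate groups \cite{BG,TT}. Our contribution is Proposition B and the direct deduction of Theorem A from it.

\section{Preliminaries}

\subsection{Equivariant Gromov--Hausdorff convergence}\label{subsec_GH}

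Let $M$ be an open manifold with $\mathrm{Ric}\ge 0$, and let $\tp\in\tM$ be a lift of $p$. The group $\Gamma=\pi_1(M,p)$ acts freely and properly discontinuously on $\tM$. Hence $|g|=d(g\tp,\tp)$ is a length function on $\Gamma$ with finite balls, and it is positive on $\Gamma-\{\id\}$.

Let $r_i\to\infty$. By Gromov's precompactness theorem and \cite[Section 3]{FY}, along a subsequence we have
$$(r_i^{-1}\tM,\tp,\Gamma)\GH(Y,y,G),$$
where $Y$ is a proper metric space and $G$ is a closed subgroup of $\mathrm{Isom}(Y)$. These limits are the \emph{equivariant asymptotic cones} of $(\tM,\Gamma)$. By \cite{CN}, $\mathrm{Isom}(Y)$ is a Lie group, and hence so are its closed subgroups. For $h\in G$ we write
$$\|h\|=d(hy,y).$$
Since $Y$ is proper, the sets $\{h\in G:\|h\|\le r\}$ are compact.

Along a further subsequence, a given subgroup $\Lambda\le\Gamma$ converges to a closed subgroup $H\le G$. We need only the following standard properties of this convergence.\\
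(a) Every element of $H$ is the limit of a sequence $g_i\in\Lambda$.\\
(b) If $g_i\in\Lambda$ and $r_i^{-1}|g_i|$ is bounded, then a subsequence converges to an element of $H$.\\
(c) Limits respect products and inverses, and $g_i\to h$ implies $r_i^{-1}|g_i|\to\|h\|$.

\subsection{Nilpotent groups}\label{subsec_nil}

We write $\zeta_0(\N)=\N$ and $\zeta_{j+1}(\N)=[\N,\zeta_j(\N)]$. The step of $\N$ is the least $l$ with $\zeta_l(\N)=\{\id\}$. The facts in this subsection are classical; see \cite[Chapter II]{Rag} and \cite[Chapters 1 and 5]{CG}. Simply connected groups are understood to be connected.

In a simply connected nilpotent Lie group, $\exp$ is a diffeomorphism, with inverse $\log$. Thus every element has a unique $b$-th root for each $b\in\Z_+$, and every nontrivial one-parameter subgroup is a proper injective map from $\R$.

A connected nilpotent Lie group with no nontrivial compact subgroup is simply connected. Indeed, it is the quotient of its universal cover by a discrete central subgroup, and the one-parameter subgroup through a nontrivial element of that subgroup would project to a circle.

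\begin{thm}[Mal'cev]\label{thm_malcev}
A finitely generated torsion-free nilpotent group $\N$ of step $l$ embeds as a discrete cocompact subgroup of a simply connected nilpotent Lie group $\N_\R$ of step $l$. The set $\log\N$ spans the Lie algebra of $\N_\R$.
\end{thm}

Let $F_\R$ be the simply connected Lie group of the free $l$-step nilpotent real Lie algebra on generators $X_1,\dots,X_k$. Put $x_\alpha=\exp X_\alpha$, and let $F\le F_\R$ be the subgroup generated by $x_1,\dots,x_k$.

\begin{lem}\label{lem_free}
(1) Let $P$ be a simply connected nilpotent Lie group of step at most $l$, and let $u=(u_1,\dots,u_k)$ be a tuple in $P$. There is a unique Lie group homomorphism $\theta_u:F_\R\to P$ with $\theta_u(x_\alpha)=u_\alpha$ for all $\alpha$. The map $(u,x)\mapsto\theta_u(x)$ is continuous.\\
(2) There is a compact set $D\subseteq F_\R$ such that $F_\R=F\cdot\mathrm{int}(D)$.
\end{lem}

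\begin{proof}
In (1), $\theta_u$ is obtained by integrating the Lie algebra homomorphism $X_\alpha\mapsto\log u_\alpha$. In exponential coordinates, $\theta_u(x)$ is a polynomial in $(u,x)$.

Part (2) says that $F$ is cocompact, which follows by induction on $l$. The subgroup $Z=\zeta_{l-1}(F_\R)$ is a central vector group spanned by the $l$-fold commutators of the $x_\alpha$, so $F\cap Z$ is cocompact in $Z$. The image of $F$ in $F_\R/Z$ is cocompact by the case of step $l-1$.
\end{proof}

\subsection{Escape rate}\label{subsec_escape}

For $g\in\Gamma$, let $c_g$ be a shortest loop at $p$ in the class $g$; its length is $|g|$. The \emph{escape rate} is
$$E(M,p)=\limsup_{|g|\to\infty}\frac{\max_t d(p,c_g(t))}{|g|}\le\frac12.$$
We use the hypothesis $E(M,p)\ne1/2$ only through the next lemma.

\begin{lem}\label{lem_factor}
If $E(M,p)<1/2$, then every subgroup $\Lambda\le\Gamma$ of finite index, with the length function $|g|=d(g\tp,\tp)$, satisfies \eqref{eq_factor} for some $q$ and $R$.
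\end{lem}

\begin{proof}
Fix $E'$ and $\lambda$ with $E(M,p)<E'$ and $1/2+E'<\lambda<1$. Since $\Lambda$ has finite index, $\Gamma\tp$ lies within a finite distance $a$ of $\Lambda\tp$. Let $g\in\Lambda$ with $|g|$ large. The loop $c_g$ lifts to a minimal geodesic from $\tp$ to $g\tp$, whose midpoint $x$ satisfies $d(x,\Gamma\tp)\le E'|g|$. Choose $g_1\in\Lambda$ with $d(x,g_1\tp)\le E'|g|+a$, and put $g_2=g_1^{-1}g$. Both $|g_1|=d(\tp,g_1\tp)$ and $|g_2|=d(g_1\tp,g\tp)$ are at most
$$(1/2+E')|g|+a\le\lambda|g|.$$
Short elements can be written as $g\cdot\id$. So for some $R>0$, every $g\in\Lambda$ is a product of two elements of $\Lambda$ of length at most $\max\{\lambda|g|,R\}$. Repeating this $s$ times, where $\lambda^s\le1/2$, gives \eqref{eq_factor} with $q=2^s$.
\end{proof}

Taking $\Lambda=\Gamma$, we see that the finite set $B(R)$ generates $\Gamma$. Since $\mathrm{Ric}\ge0$, the group $\Gamma$ has polynomial growth \cite{Mil}, so it is virtually nilpotent \cite{Gro}. A finitely generated nilpotent group has a torsion-free subgroup of finite index \cite{KM}. Thus, under the hypotheses of Theorem A, $\Gamma$ has a finitely generated torsion-free nilpotent subgroup $\N$ of finite index, with step $l=\step(\Gamma)\ge1$. By Lemma \ref{lem_factor}, $\N$ satisfies the hypotheses of Proposition B.

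\section{The length of roots}

This section proves Proposition B. It involves only the group $\N$ and its length function.

\subsection{A motivating example}

Suppose that $\N=\langle\gamma\rangle\cong\Z$, and let $b(r)$ be the largest integer with $|\gamma^{b(r)}|\le r$. By \eqref{eq_factor}, $b(2r)\le q\,b(r)$ for $r\ge R$. So an exponent in $[0,b(2r)]$ can be moved into $[0,b(r)]$ by subtracting $b(r)$ at most $q$ times, and the element removed has length at most $qr$. Repeat this at the scales $r/2,r/4,\dots$, down to a bounded scale. The lengths removed form a geometric series, so $|\gamma^m|\le 2qr+\mathrm{const}$ for all $0\le m\le b(2r)$.

In general, the interval $[0,b(r)]$ is replaced by a homomorphic image of one fixed compact set $D\subseteq F_\R$. Division with remainder is replaced by Lemma \ref{lem_free}(2).

\subsection{Proof of Proposition B}

\begin{proof}[Proof of Proposition B]
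We may assume that $\N$ has step $l\ge1$. Embed $\N$ in $\N_\R$ by Theorem \ref{thm_malcev}, and let $k=\dim\N_\R$. After increasing $R$, we may assume that $\log B(R)$ spans the Lie algebra of $\N_\R$. Put $\rho_j=2^jR$ for $j\ge0$. Let $F_\R$, $F$, and $D$ be as in Lemma \ref{lem_free} for these $k$ and $l$. Enlarge $D$ so that it contains the compact set
$$U=\{\exp(t_1X_1+\dots+t_kX_k): |t_\alpha|\le1\text{ for all }\alpha\}.$$

For each $j$, choose $a_{j,1},\dots,a_{j,k}$ in the finite set $B(\rho_j)$ so as to maximize
$$|\det(\log a_{j,1},\dots,\log a_{j,k})|,$$
computed in a fixed basis. The maximum is positive. By Cramer's rule, every $g\in B(\rho_j)$ satisfies $\log g=\sum_\alpha t_\alpha\log a_{j,\alpha}$ with all $|t_\alpha|\le1$. Let $\pi_j:F_\R\to\N_\R$ be the homomorphism with $\pi_j(x_\alpha)=a_{j,\alpha}$. Then
\begin{equation}\label{eq_box}
\exp(t\log g)\in\pi_j(U)\quad\text{for all } g\in B(\rho_j)\text{ and }t\in[0,1].
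\end{equation}

\textbf{Claim:} There is a constant $A$ such that $\pi_{j+1}(D)\subseteq B(A\rho_j)\cdot\pi_j(D)$ for all $j\ge0$.

For a tuple $u=(u_1,\dots,u_k)$ in $F_\R$, let $\theta_u$ be the endomorphism of $F_\R$ with $\theta_u(x_\alpha)=u_\alpha$. By Lemma \ref{lem_free}(1), the set
$$Q=\{\theta_u(x): u_1,\dots,u_k\in U^q,\ x\in D\}$$
is compact. By Lemma \ref{lem_free}(2), $Q\subseteq WD$ for some finite set $W\subseteq F$. Choose $A$ so that every element of $W$ is a word of length at most $A$ in the $x_\alpha^{\pm1}$. Note that $Q$, $W$, and $A$ do not depend on $j$. Since $\pi_j(x_\alpha)\in B(\rho_j)$, we have $\pi_j(W)\subseteq B(A\rho_j)$.

By \eqref{eq_factor} and \eqref{eq_box},
$$a_{j+1,\alpha}\in B(2\rho_j)\subseteq B(\rho_j)^q\subseteq\pi_j(U^q).$$
Choose $u_\alpha\in U^q$ with $\pi_j(u_\alpha)=a_{j+1,\alpha}$. The homomorphisms $\pi_{j+1}$ and $\pi_j\circ\theta_u$ agree on each $x_\alpha$, so they are equal. Therefore
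$$\pi_{j+1}(D)\subseteq\pi_j(Q)\subseteq\pi_j(W)\pi_j(D)\subseteq B(A\rho_j)\cdot\pi_j(D),$$
and the Claim follows.

Since $\rho_0+\dots+\rho_{j-1}\le\rho_j$, iterating the Claim gives
\begin{equation}\label{eq_descent}
\pi_j(D)\subseteq B(A\rho_j)\cdot\pi_0(D).
\end{equation}
The set $\N\cap\pi_0(D)$ is finite, because $\N$ is a discrete subgroup and $\pi_0(D)$ is compact. Let $A'$ be the largest length of its elements.

Now let $g\in\N$ and $1\le m\le n$; the case $m=0$ is trivial. Take the least $j\ge0$ with $|g^n|\le\rho_j$, so that $\rho_j\le2|g^n|+R$. By \eqref{eq_box},
$$g^m=\exp\left(\tfrac mn\log g^n\right)\in\pi_j(U)\subseteq\pi_j(D).$$
By \eqref{eq_descent}, $g^m=vw$ with $v\in B(A\rho_j)$ and $w\in\pi_0(D)$. Since $w=v^{-1}g^m$ lies in $\N$, we have $|w|\le A'$. Hence
$$|g^m|\le A\rho_j+A'\le 2A|g^n|+AR+A'. \qedhere$$
\end{proof}

\section{Asymptotic orbits}

From now on, $M$ and $\Gamma$ are as in Theorem A, $\N$ and $l$ are as in Section \ref{subsec_escape}, and $C$ is the constant in Proposition B. Consider any convergent sequence
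\begin{equation}\label{eq_conv}
(r_i^{-1}\tM,\tp,\N,\Gamma)\GH(Y,y,H,G),\qquad r_i\to\infty.
\end{equation}
Every equivariant asymptotic cone $(Y,y,G)$ arises in this way. Let
$$K=\{h\in H: hy=y\},$$
which is a compact subgroup of $H$. We first prove Theorem A(1), and then describe the limits of powers of a fixed element.

\subsection{Compact subgroups and proof of Theorem A(1)}

\begin{prop}\label{prop_orbit}
Every compact subgroup of $H$ is contained in $K$. The subgroup $K$ is normal, and $H/K$ is a connected and simply connected nilpotent Lie group of step at most $l$. The map $hK\mapsto hy$ is a homeomorphism from $H/K$ to $Hy$.
\end{prop}

\begin{proof}
Let $h\in H$ be the limit of $g_i\in\N$. Dividing $|g_i|\le C|g_i^n|+C$ by $r_i$ and passing to the limit, we obtain
$$\|h\|\le C\|h^n\|\quad\text{for all }n\in\Z_+.$$
If $h$ lies in a compact subgroup, then its positive powers come arbitrarily close to the identity. Hence $\|h\|=0$, that is, $h\in K$.

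In particular, $K$ contains all of its conjugates, so it is normal. The preimage in $H$ of a compact subgroup of $H/K$ is compact, so the Lie group $H/K$ has no nontrivial compact subgroup. Commutator identities pass from $\N$ to $H$, so $H/K$ is nilpotent of step at most $l$. The map $H/K\to Hy$ is a proper continuous bijection, and hence a homeomorphism.

Next, apply \eqref{eq_factor} to $g_i$ with $r=\max\{|g_i|/2,R\}$, and let the $q$ factors converge along a subsequence. This writes $h$ as a product of $q$ elements of $H$, each of which moves $y$ by at most $\|h\|/2$. By iteration, $\{h\in H:\|h\|\le\epsilon\}$ generates $H$ for every $\epsilon>0$. Thus every neighborhood of the identity generates $H/K$, and $H/K$ is connected. Having no nontrivial compact subgroup, it is simply connected (Section \ref{subsec_nil}).
\end{proof}

\begin{proof}[Proof of Theorem A(1)]
Write $\Gamma=\N\gamma_1\cup\dots\cup\N\gamma_s$. Along a subsequence, each constant sequence $\gamma_j$ converges to some $g_j\in G$ that fixes $y$. Any sequence in $\Gamma$ has a subsequence in a single coset $\N\gamma_j$, so $G=Hg_1\cup\dots\cup Hg_s$. Hence $Gy=Hy$, and Proposition \ref{prop_orbit} gives $Gy$ the required structure.

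To see that this structure is natural, note that $H$ is closed and of finite index in $G$, so $G_0=H_0$. Since $H/K$ is connected, $G_0$ maps onto it. Thus $Gy=G_0y$, and the product is $(gy)\cdot(g'y)=gg'y$ for $g,g'\in G_0$. This description involves only $(Y,y,G)$.
\end{proof}

\subsection{One-parameter orbits}

\begin{lem}\label{lem_one_para}
Let $\gamma\in\N$ and $n_i\in\Z_+$. Suppose that $\gamma^{n_i}\to h\in H-K$ with respect to \eqref{eq_conv}. Then there is a one-parameter subgroup $\sigma:\R\to H$ with the following properties.\\
(1) The map $t\mapsto\sigma(t)y$ is proper and injective. In particular, $\sigma(\R)$ is a closed subgroup isomorphic to $\R$.\\
(2) For all $a\in\Z$ and $b\in\Z_+$, a subsequence of $\gamma^{a\lfloor n_i/b\rfloor}$ converges to an element of $\sigma(a/b)K$.
\end{lem}

\begin{proof}
Lift $\log(hK)$ from the Lie algebra of $H/K$ to a vector $X$ in the Lie algebra of $H$, and put $\sigma(t)=\exp(tX)$. Then $t\mapsto\sigma(t)K$ is a nontrivial one-parameter subgroup of the simply connected nilpotent group $H/K\cong Hy$. This gives (1).

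For (2), put $m_i=\lfloor n_i/b\rfloor$. By Proposition B, $r_i^{-1}|\gamma^{m_i}|$ is bounded, so $\gamma^{m_i}\to u\in H$ along a subsequence. Since $|\gamma^{bm_i-n_i}|\le b|\gamma|$, we have $u^bK=hK=\sigma(1/b)^bK$. Roots in $H/K$ are unique, so $uK=\sigma(1/b)K$. Hence $\gamma^{am_i}\to u^a\in\sigma(a/b)K$.
\end{proof}

\section{Hausdorff dimension}

We now choose a sequence of scales and prove Theorem A(2). The last subsection is not needed for Theorem A.

\subsection{Proof of Theorem A(2)}

\begin{lem}\label{lem_scales}
Let $\gamma\in\zeta_{l-1}(\N)-\{\id\}$. There are $c>0$ and integers $n_i\to\infty$ such that
$$|\gamma^m|\ge c\,(m/n_i)^{1/l}\,|\gamma^{n_i}|\quad\text{for all }1\le m\le n_i.$$
\end{lem}

\begin{proof}
The element $\gamma$ is a product of $l$-fold commutators $[a_1,[a_2,\dots,[a_{l-1},a_l]\dots]]$ with entries in $\N$; for $l=1$, such a commutator means $a_1$. Because $\N$ has step $l$, these commutators are central and multiplicative in each entry. Replacing every entry by its $i$-th power therefore turns $\gamma$ into $\gamma^{i^l}$. So there is $A>0$ with $|\gamma^{i^l}|\le Ai$ for all $i\in\Z_+$.

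Put $f(n)=|\gamma^n|/n^{1/l}$. This is positive because $\N$ is torsion-free, and $f(i^l)\le A$. We need $f(m)\ge cf(n_i)$ for $1\le m\le n_i$. If $\inf f>0$, take $n_i=i^l$ and $c=(\inf f)/A$. If $\inf f=0$, then infinitely many $n$ satisfy $f(n)=\min_{m\le n}f(m)$. Take these as the $n_i$, with $c=1$.
\end{proof}

\begin{proof}[Proof of Theorem A(2)]
Take $\gamma$, $c$, and $n_i$ as in Lemma \ref{lem_scales}, and put $r_i=|\gamma^{n_i}|$. Since $\gamma$ has infinite order and balls in $\N$ are finite, $r_i\to\infty$. Along a subsequence, \eqref{eq_conv} holds and $\gamma^{n_i}\to h\in H$, where $\|h\|=1$. Let $\sigma$ be given by Lemma \ref{lem_one_para}, and put $L=\sigma(\R)\le G$.

Let $1\le a\le b$ be integers. For large $i$ we have $1\le a\lfloor n_i/b\rfloor\le n_i$. By Lemmas \ref{lem_one_para}(2) and \ref{lem_scales}, along a subsequence,
$$d(\sigma(a/b)y,y)=\lim_{i\to\infty}\frac{|\gamma^{a\lfloor n_i/b\rfloor}|}{|\gamma^{n_i}|}\ge c\,(a/b)^{1/l}.$$
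Since $\sigma$ is a continuous homomorphism into the isometry group, it follows that
$$d(\sigma(s)y,\sigma(t)y)\ge c\,|s-t|^{1/l}\quad\text{for all }s,t\in[0,1].$$
If $\{V_j\}$ is a countable cover of $Ly$, then the sets $I_j=\{t\in[0,1]:\sigma(t)y\in V_j\}$ cover $[0,1]$. Hence
$$\sum_j(\diam\, V_j)^l\ge c^l\sum_j\diam\, I_j\ge c^l.$$
Thus $Ly$ has positive $l$-dimensional Hausdorff measure, and $\dimH(Ly)\ge l=\step(\Gamma)$.
\end{proof}

\subsection{Relation to previous results on cyclic subgroups}

In \cite{Pan}, Theorem A(2) is deduced from a statement about limits of cyclic subgroups \cite[Proposition C]{Pan}, which has applications of its own \cite{NPZ1,NPZ2}. That statement also follows from Proposition B. In its first part, $\gamma$ need not be central.

\begin{cor}
Let $\gamma\in\N-\{\id\}$. In every equivariant asymptotic cone $(Y,y,Z)$ of $(\tM,\langle\gamma\rangle)$, the orbit $Zy$ is homeomorphic to $\R$. If $\gamma\in\zeta_{l-1}(\N)$, then $\dimH(Zy)\ge l$ in some such cone.
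\end{cor}

\begin{proof}
We may assume that $\langle\gamma\rangle\to Z\le H$ with respect to \eqref{eq_conv}. Choose $n_i\in\Z_+$ with $r_i^{-1}|\gamma^{n_i}|\to1$, for instance the least integer with $|\gamma^{n_i}|\ge r_i$. Then $n_i\to\infty$, and along a subsequence $\gamma^{n_i}\to h$ with $\|h\|=1$. Let $\sigma$ be as in Lemma \ref{lem_one_para}. The closed set $Zy$ contains $\sigma(\mathbb{Q})y$, and hence contains $\sigma(\R)y$. Applied to the scales in the proof of Theorem A(2), this inclusion gives the second assertion.

For the reverse inclusion, let $\gamma^{m_i}\to v\in Z$. We may assume that $m_i/n_i\to t\in[-\infty,\infty]$. An element of $H$ whose positive powers have bounded displacement at $y$ lies in a compact subgroup, and thus in $K$. If $t$ were infinite, Proposition B would give $\|h^j\|\le C\|v\|$ for all $j\in\Z_+$, which contradicts $h\notin K$. So $t$ is finite.

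Fix $j\in\Z_+$ and a fraction $a/b$ with $|t-a/b|<1/j$. For large $i$, the integer $j(m_i-a\lfloor n_i/b\rfloor)$ lies in $[-n_i,n_i]$. Proposition B, Lemma \ref{lem_one_para}(2), and the normality of $K$ give $\|(v\sigma(-a/b))^j\|\le C$. Letting $a/b\to t$, we get $\|(v\sigma(-t))^j\|\le C$ for every $j$. Hence $vK=\sigma(t)K$. This proves that $Zy=\sigma(\R)y$, which is homeomorphic to $\R$ by Lemma \ref{lem_one_para}(1).
\end{proof}

\end{document}
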